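\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mtl}{\textsf{MTL}}
\newcommand{\gmtl}{\textsf{GMTL}}
\newcommand{\srdl}{\textsf{srDL}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\rad}{\mathscr{R}}
\newcommand{\bool}{\mathscr{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\res}{\Rightarrow}
\newcommand{\SX}{{\bf S}\otimes^{\Delta}_{\Upsilon}{\bf X}}

\begin{document}

\title{A coordinate approach to the duals of srDL-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

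\begin{abstract}
Fussner and Ugolini proved that the extended Priestley duals of srDL-algebras are exactly the spaces obtained by rotation from dual quadruples. We give a short proof of both directions of their theorem. To every prime filter we assign three coordinates: an ultrafilter of the Boolean skeleton and two points of the dual of the radical. One formula in these coordinates yields the order and the topology, and a second yields the ternary relation. An arbitrary quadruple is then realized by a quotient of a Boolean power, so the proof is also independent of the categorical equivalence of Aguzzoli, Flaminio, and Ugolini on which the original argument rests.
\end{abstract}

\maketitle

\section{Introduction}

Chen and Gr\"atzer \cite{CG} showed how to recover a Stone algebra from its Boolean part, its dense part, and a map between them, and Priestley \cite{Pr74} gave a topological account of such decompositions. Similar results are now known for many residuated structures \cite{AFU,BMU,Giu}. The one that concerns us is due to Aguzzoli, Flaminio, and Ugolini \cite{AFU}. It describes each \srdl-algebra by a quadruple consisting of its Boolean skeleton, its radical, the join operation between the two, and the double negation on the radical. G\"odel algebras, product algebras, and the variety generated by perfect MV-algebras all fall within its scope.

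Fussner and Ugolini \cite{FU} dualized this description. They attach a space $\SX$ to each \emph{dual quadruple} $({\bf S},{\bf X},\Upsilon,\Delta)$ and prove that, up to isomorphism, these spaces are exactly the extended Priestley duals of \srdl-algebras \cite[Theorems 6.4 and 6.6]{FU}. Their proof, the only one known to us, passes through some twenty auxiliary results. It sorts prime filters $\fp$ into two kinds by comparing $\fp$ with its Routley star $\fp^*$, and represents $\fp$ by a trace of $\fp$ or of $\fp^*$ accordingly. It then finds generators for the filters of each kind, verifies primality by calculation, and computes their products. The algebra belonging to a given quadruple is supplied by \cite{AFU}.

Our contribution is a simpler proof of the same theorem. We record the traces of \emph{both} $\fp$ and $\fp^*$ on the radical, whichever kind $\fp$ is. Membership in $\fp$ is then given by the single formula \eqref{eq:member}, which settles injectivity, order, and topology together. Surjectivity follows from the prime filter theorem. The ternary relation is given by the single formula \eqref{eq:rel}, and no product of prime filters of the \srdl-algebra has to be computed. Finally, we realize every quadruple by a quotient of a Boolean power. We assume only extended Priestley duality and textbook facts about residuated lattices; no result of \cite{FU} or \cite{AFU} is used in the proof.

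Several ingredients are borrowed. The Boolean retraction term $2(a^2)$ comes from Cignoli and Torrens \cite{CT06,CT12}, and the decomposition of elements in Lemma \ref{lem:structure} is the one used in \cite{AFU}. The rotation of an algebra goes back to Jenei \cite{Jenei}, and appears in the form we need in \cite{CT06,AFU}. The Routley star, the notion of fixing, and Lemmas \ref{lem:ops} and \ref{lem:nuclei} all occur in \cite{FU}. Keeping a positive and a negative coordinate side by side is the idea behind twist structures \cite{Kalman,TW}, whose multiplication \eqref{eq:rel} resembles.

Section \ref{sec:prelim} establishes the algebraic facts we need, and Section \ref{sec:duality} recalls the duality. Section \ref{sec:triples} introduces the coordinates, and Section \ref{sec:products} expresses the ternary relation in them. Section \ref{sec:quadruples} states the construction of \cite{FU}, with one necessary correction (Remark \ref{rem:correction}), and proves the main result, Theorem \ref{thm:main}.

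\section{Preliminaries}\label{sec:prelim}

For the standard facts on residuated lattices quoted below, see \cite{GJKO}.

\subsection{\mtl-algebras and \srdl-algebras}

A \emph{\gmtl-algebra} $(H,\wedge,\vee,\cdot,\to,1)$ is a lattice with greatest element $1$ and a commutative monoid with unit $1$, such that $ac\le d\iff c\le a\to d$ and $(a\to c)\vee(c\to a)=1$. An \emph{\mtl-algebra} has in addition a constant $0$ for its least element. We write $\neg a=a\to0$ and $2a=\neg((\neg a)^2)$. An \emph{\srdl-algebra} is an \mtl-algebra satisfying
\begin{equation}\label{eq:srdl}
(2a)^2=2(a^2)\qquad\text{and}\qquad\neg(a^2)\le\neg\neg a\to a.
\end{equation}

Each of these algebras is a subdirect product of chains of the same variety, so quasi-identities may be checked on chains. In particular the lattice is distributive, $a\cdot(-)$ and $a\to(-)$ preserve $\wedge$ and $\vee$, and $\neg$ satisfies both De Morgan laws. Congruences correspond to \emph{deductive filters}, the nonempty up-sets closed under products: modulo such a filter $F$, the elements $a$ and $c$ are congruent when $a\to c,\ c\to a\in F$. The term \emph{prime filter} always refers to the lattice reduct.

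A \emph{nucleus} is a closure operator $\delta$ with $\delta(a)\delta(c)\le\delta(ac)$. In an \mtl-algebra, $\neg\neg$ is a nucleus and $\neg\neg\neg a=\neg a$.

\subsection{Skeletons, radicals, and algebraic quadruples}

The \emph{Boolean skeleton} $\bool({\bf A})$ of an \mtl-algebra ${\bf A}$ consists of the elements $b$ with $b\vee\neg b=1$. In a chain these are just $0$ and $1$. Hence $\bool({\bf A})$ is a Boolean subalgebra, and $ba=b\wedge a$ for $b\in\bool({\bf A})$ and $a\in A$. The \emph{radical} $\rad({\bf A})$ is the intersection of the maximal deductive filters. It is a \gmtl-algebra under the operations of ${\bf A}$.

\begin{definition}[\cite{AFU}]
Let ${\bf B}$ be a Boolean algebra and ${\bf H}$ a \gmtl-algebra. A map $\vee_e\colon B\times H\to H$, written $b\vee_e r=\nu_b(r)$, is an \emph{external join} if:
\begin{itemize}
\item[(V1)] each $\nu_b$ is an endomorphism of ${\bf H}$, and each map $b\mapsto\nu_b(r)$ is a lattice homomorphism;
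\item[(V2)] $\nu_0(r)=r$ and $\nu_1(r)=1$;
\item[(V3)] $\nu_b(r)\vee\nu_{b'}(s)=\nu_{b\vee b'}(r\vee s)=\nu_b(\nu_{b'}(r\vee s))$.
\end{itemize}
If moreover $\delta$ is a nucleus on ${\bf H}$ preserving $\wedge$ and $\vee$, then $({\bf B},{\bf H},\vee_e,\delta)$ is an \emph{algebraic quadruple}.
\end{definition}

Taking $r=s$ in (V3) gives $\nu_b\nu_{b'}=\nu_{b\vee b'}$. Throughout we use the terms
\[
\beta(a)=2(a^2),\qquad\rho(a)=a\vee\neg a,\qquad\langle b,r\rangle=(b\wedge r)\vee(\neg b\wedge\neg r).
\]

\begin{lemma}\label{lem:structure}
Let ${\bf A}$ be an \srdl-algebra, ${\bf B}=\bool({\bf A})$, and ${\bf H}=\rad({\bf A})$.
\begin{enumerate}
\item $\beta$ is a homomorphism of ${\bf A}$ onto ${\bf B}$ fixing $B$ pointwise, and $H=\beta^{-1}(1)=\rho[A]$.
\item $a=\langle\beta(a),\rho(a)\rangle$ for all $a\in A$.
\item $\neg r\le s$ and $r\cdot\neg s=\neg(r\to\neg\neg s)$ for all $r,s\in H$.
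\item $Q({\bf A})=({\bf B},{\bf H},\vee,\neg\neg)$ is an algebraic quadruple.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the assertions with $H'=\beta^{-1}(1)$ in place of $H$. They then amount to quasi-identities, so we may assume that ${\bf A}$ is a nontrivial chain. Put
\[
A^+=\{a:(\neg a)^2=0\},\qquad A^-=\{a:a^2=0\}.
\]
These sets cover $A$, since $a$ and $\neg a$ are comparable. On $A^+$ we have $\beta(a)=(2a)^2=1$, and on $A^-$ we have $\beta(a)=0$. So they partition $A$, and $A^+=H'$. The set $A^-$ is a down-set. Since $a\in A^+$ iff $\neg a\in A^-$, negation maps each part into the other.

If $a\in A^+$, then $2(a^2)=1$, that is, $a^2\in A^+$. As ${\bf A}$ is a chain, $A^+$ is therefore a deductive filter. Modulo this filter, the elements of $A^+$ equal $1$ and those of $A^-$ equal $0$. Thus $\beta$ is a homomorphism onto $\{0,1\}=B$.

By \eqref{eq:srdl}, $\neg\neg a=a$ on $A^-$. Since $\rho(a)=a$ on $A^+$ and $\rho(a)=\neg a$ on $A^-$, we obtain (1) and (2). For $r,s\in A^+$, both $\neg r$ and $r\cdot\neg s$ lie in $A^-$. Hence $\neg r\le s$ and $r\cdot\neg s=\neg\neg(r\cdot\neg s)=\neg(r\to\neg\neg s)$. For (4), each map $b\vee(-)$ is the identity or the constant $1$, and the isotone map $\neg\neg$ preserves meets and joins in a chain.

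It remains to show $H=H'$ for arbitrary ${\bf A}$. For ultrafilters $u$ of ${\bf B}$, the sets $\beta^{-1}[u]$ are maximal deductive filters, and their intersection is $H'$. So $H\subseteq H'$. If some $r\in H'$ lay outside a maximal deductive filter $M$, we would have $mr^n=0$ for some $m\in M$ and $n\ge1$. Then $m\le\neg(r^n)\le r$ by (3), a contradiction.
\end{proof}

\section{Duality for \mtl\ and \gmtl}\label{sec:duality}

\subsection{Extended Priestley spaces}

We use the extension of Priestley duality \cite{Pr70} to residuated lattices; see \cite{Urq}, \cite[Theorem 6.13]{Gal}, and \cite{CC}. The dual $\Sp({\bf A})$ of an \mtl-algebra is its set of prime filters ordered by inclusion. Its topology is generated by the sets $\varphi(a)=\{\fp:a\in\fp\}$ and their complements, and it carries the relation
\[
R(\fp_1,\fp_2,\fp_3)\iff\fp_1\fp_2\subseteq\fp_3,
\]
where $\fp_1\fp_2=\{a_1a_2:a_1\in\fp_1,\ a_2\in\fp_2\}$. (The distinguished set dual to $1$ is the whole space, and we omit it.) The map $\varphi$ is an isomorphism onto the algebra $\Ad(\Sp({\bf A}))$ of clopen up-sets, in which
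\begin{equation}\label{eq:prod}
U\cdot V=\{z:R(x,y,z)\text{ for some }x\in U,\ y\in V\}.
\end{equation}
With $\Sp(f)=f^{-1}[-]$, this gives a dual equivalence between \mtl\ and a category $\mtl^\tau$ of such spaces. Its isomorphisms are the homeomorphisms that preserve and reflect the order and $R$. On Boolean algebras, $\Sp$ is Stone duality.

For a \gmtl-algebra ${\bf H}$, let ${\bf H}_0$ be the \mtl-algebra obtained by adjoining a new absorbing least element, and put $\Sp({\bf H})=\Sp({\bf H}_0)$. Its points are the prime filters of ${\bf H}$ together with the greatest point $\top=H$, and $\varphi$ identifies ${\bf H}$ with the algebra of \emph{nonempty} clopen up-sets, again denoted $\Ad(\Sp({\bf H}))$. A homomorphism ${\bf H}_0\to{\bf K}_0$ maps $H$ into $K$ exactly when its dual preserves $\top$. So \gmtl\ is dually equivalent to the category $\gmtl^\tau$ of these pointed spaces and $\top$-preserving morphisms.\footnote{Intrinsically, these are the objects of $\mtl^\tau$ with a greatest point $\top$ such that $R(\top,\top,\top)$, for this says that the nonzero elements form a deductive filter. The last condition is tacit in \cite{FU}. It is automatic in a dual quadruple (Definition \ref{def:dq}), where $\upsilon_S$ preserves $R$ and is constantly $\top$ by (V2).}

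\subsection{Operations on the dual of a \gmtl-algebra}

Let ${\bf H}$ be a \gmtl-algebra and ${\bf X}=\Sp({\bf H})$. For $x,y\in X$ put
\[
x\bullet y={\uparrow}(xy)\qquad\text{and, if }x\subseteq y,\qquad x\res y=\{r\in H:rx\subseteq y\}.
\]

\begin{lemma}\label{lem:ops}
Both sets, when defined, belong to $X$. Moreover $x\subseteq x\bullet y$, $\ x\res y\subseteq y$, and
\[
R(x,y,z)\iff x\bullet y\subseteq z,\qquad R(x,z,y)\iff x\subseteq y\text{ and }z\subseteq x\res y.
\]
\end{lemma}

\begin{proof}
Both are up-sets containing $1$, and they are closed under meets because products distribute over meets. Suppose $rr'\le s\vee t$ with $r\in x$ and $r'\in y$. Then $r\le(r'\to s)\vee(r'\to t)$, so, say, $r'\to s\in x$, and $s\in x\bullet y$. Next suppose $r,s\notin x\res y$, and choose $t,t'\in x$ with $rt,st'\notin y$. Then $(r\vee s)(t\wedge t')\le rt\vee st'\notin y$, so $r\vee s\notin x\res y$. The remaining assertions hold because every point contains $1$.
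\end{proof}

Thus $x\bullet y$ is the least $z$ with $R(x,y,z)$, and $x\res y$ is the greatest $z$ with $R(x,z,y)$. This defines both operations on any object of $\gmtl^\tau$, as in \cite{FU}.

\begin{lemma}\label{lem:nuclei}
The assignment $\delta\mapsto\Delta=\delta^{-1}[-]$ is a bijection from the nuclei on ${\bf H}$ preserving $\wedge$ and $\vee$ to the continuous closure operators on ${\bf X}$ preserving $R$.
\end{lemma}

\begin{proof}
Priestley duality matches the $1$-preserving lattice endomorphisms of ${\bf H}$ with the $\top$-preserving continuous isotone self-maps of ${\bf X}$. It reverses composition and preserves and reflects the pointwise order, so it matches closure operators with closure operators.

If $\delta$ is a nucleus, $R(x,y,z)$, $r\in\Delta x$, and $s\in\Delta y$, then $\delta(rs)\ge\delta(r)\delta(s)\in z$. So $R(\Delta x,\Delta y,\Delta z)$. Conversely, let $\Delta$ preserve $R$ and let $\delta(r)\delta(s)\in z$. By \eqref{eq:prod} there are $x\ni\delta(r)$ and $y\ni\delta(s)$ with $R(x,y,z)$. Then $rs\in(\Delta x)(\Delta y)\subseteq\Delta z$, that is, $\delta(rs)\in z$. As $z$ was arbitrary, $\delta(r)\delta(s)\le\delta(rs)$.
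\end{proof}

\section{Representation of prime filters by triples}\label{sec:triples}

In this section and the next, ${\bf A}$ is an \srdl-algebra with skeleton ${\bf B}$ and radical ${\bf H}$. We put ${\bf S}=\Sp({\bf B})$, ${\bf X}=\Sp({\bf H})$, and $\Delta x=\{r\in H:\neg\neg r\in x\}$. An ultrafilter $u\in S$ \emph{fixes} $x\in X$ if
\[
b\vee r\in x\iff r\in x\qquad\text{for all }b\in B\setminus u\text{ and }r\in H.
\]
Every ultrafilter fixes $\top$. For a prime filter $\fp$ of ${\bf A}$, primality shows that $\fp\cap B$ fixes $\fp\cap H$.

\begin{lemma}\label{lem:fix}
Each $x\in X\setminus\{\top\}$ is fixed by exactly one ultrafilter $\pi(x)$, and there is a prime filter $\fp$ of ${\bf A}$ with $\fp\cap B=\pi(x)$ and $\fp\cap H=x$. If $x\subseteq z\ne\top$, then $\pi(x)=\pi(z)$.
\end{lemma}

\begin{proof}
In the lattice of ${\bf A}$, the filter $x$ is disjoint from the ideal ${\downarrow}(H\setminus x)$. The prime filter theorem gives $\fp$ with $\fp\cap H=x$, and then $\fp\cap B$ fixes $x$.

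Now let $u$ fix $x$ and $v$ fix $z$, where $x\subseteq z\neq\top$, and pick $r\in H\setminus z$. If $b\in u\setminus v$, then $b\vee r\notin z$ and $\neg b\vee r\notin x$. So neither element is in $x$, although their join is $1$. This is impossible, so $u=v$. The case $z=x$ gives uniqueness.
\end{proof}

\begin{definition}
Let $T_{\bf A}$ be the set of triples $(u,x,y)\in S\times X\times X$ such that $u$ fixes both $x$ and $y$, $\ \Delta y=y$, and at least one of $x,y$ is $\top$. Order it by
\[
(u,x,y)\sqsubseteq(u',x',y')\iff u=u',\quad x\subseteq x',\quad y\supseteq y'.
\]
\end{definition}

By the De Morgan laws, the \emph{Routley star} $\fp^*=\{a:\neg a\notin\fp\}$ of a prime filter is a prime filter. We define
\[
\alpha(\fp)=(\fp\cap B,\ \fp\cap H,\ \fp^*\cap H).
\]
If $\alpha(\fp)=(u,x,y)$, then for all $b\in B$ and $r\in H$ primality gives
\begin{equation}\label{eq:member}
\langle b,r\rangle\in\fp\iff(b\in u\text{ and }r\in x)\ \text{ or }\ (b\notin u\text{ and }r\notin y).
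\end{equation}
By Lemma \ref{lem:structure}(2), this decides the membership of every element of $A$.

\begin{theorem}\label{thm:order}
The map $\alpha$ is an order isomorphism of $\Sp({\bf A})$ onto $T_{\bf A}$.
\end{theorem}

\begin{proof}
Let $\alpha(\fp)=(u,x,y)$. Directly from the definitions, $\alpha(\fp^*)=(u,y,\Delta x)$. Hence $u$ fixes both $x$ and $y$. Also $\Delta y=y$, because $\neg\neg\neg r=\neg r$. If $y\ne\top$, then $\neg r\in\fp$ for some $r\in H$, so $x=\top$ by Lemma \ref{lem:structure}(3). Thus $\alpha(\fp)\in T_{\bf A}$.

Clearly $\fp\subseteq\fq$ implies $\alpha(\fp)\sqsubseteq\alpha(\fq)$, and \eqref{eq:member} gives the converse.

For surjectivity, note first that $\alpha(\beta^{-1}[u])=(u,\top,\top)$. If $u$ fixes $x\ne\top$, the prime filter $\fp$ of Lemma \ref{lem:fix} has $\alpha(\fp)=(u,x,\top)$, and then $\alpha(\fp^*)=(u,\top,\Delta x)$. Every member of $T_{\bf A}$ has one of these three forms.
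\end{proof}

\section{Multiplication in coordinates}\label{sec:products}

\begin{theorem}\label{thm:rel}
Let $\alpha(\fp_i)=(u_i,x_i,y_i)$ for $i=1,2,3$. Then $R(\fp_1,\fp_2,\fp_3)$ holds if and only if
\begin{equation}\label{eq:rel}
u_1=u_2=u_3,\qquad R(x_1,x_2,x_3),\qquad R(x_1,y_3,y_2),\qquad R(x_2,y_3,y_1).
\end{equation}
\end{theorem}

\begin{proof}
Suppose $\fp_1\fp_2\subseteq\fp_3$. Then $\fp_1,\fp_2\subseteq\fp_3$, so the ultrafilters agree, and clearly $x_1x_2\subseteq x_3$. Let $r\in x_1$ and $s\in y_3$. If $rs\notin y_2$, then $\neg(rs)\in\fp_2$, so $\neg s\ge r\cdot\neg(rs)\in\fp_3$, contrary to $s\in y_3$. Thus $R(x_1,y_3,y_2)$, and the last condition follows by symmetry.

Conversely, assume \eqref{eq:rel} and let $a_i\in\fp_i$ for $i=1,2$. By \eqref{eq:member}, $a_i\ge b_i\wedge c_i$, where $b_i\in u_i=u_3$ and either $c_i\in x_i$ or $c_i=\neg s_i$ with $s_i\in H\setminus y_i$. Since the $b_i$ are Boolean, $a_1a_2\ge b_1\wedge b_2\wedge c_1c_2$. So it suffices to show $c_1c_2\in\fp_3$.

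If $c_1\in x_1$ and $c_2\in x_2$, then $c_1c_2\in x_3\subseteq\fp_3$. Otherwise, by symmetry, $c_2=\neg s$ with $s\in H\setminus y_2$. Then $x_1\subseteq x_1y_3\subseteq y_2\ne\top$. This forces $y_1=\top$, and hence $c_1\in x_1$. By Lemma \ref{lem:structure}(3), $c_1c_2=\neg t$, where $t=c_1\to\neg\neg s\in H$. If $\neg t\notin\fp_3$, then $t\in y_3$, so $\neg\neg s\ge c_1t\in y_2$. This gives $s\in\Delta y_2=y_2$, a contradiction.
\end{proof}

To compare \eqref{eq:rel} with \cite{FU}, we solve it for the third triple. Define a commutative partial operation on $T_{\bf A}$ by
\begin{align*}
(u,x,\top)\circ(u,x',\top)&=(u,\,x\bullet x',\,\top),\\
(u,x,\top)\circ(u,\top,y)&=(u,\,\top,\,x\res y)\qquad\text{if }x\subseteq y\ne\top,
\end{align*}
leaving all other products undefined.

\begin{corollary}\label{cor:circ}
The values of $\circ$ lie in $T_{\bf A}$. Moreover, $R(\fp_1,\fp_2,\fp_3)$ holds if and only if $\alpha(\fp_1)\circ\alpha(\fp_2)$ is defined and $\alpha(\fp_1)\circ\alpha(\fp_2)\sqsubseteq\alpha(\fp_3)$.
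\end{corollary}

\begin{proof}
Since $x\subseteq x\bullet x'$ and $x\res y\subseteq y\neq\top$, Lemma \ref{lem:fix} shows that $u$ fixes $x\bullet x'$ and $z=x\res y$. From $R(x,z,y)$ and Lemma \ref{lem:nuclei} we get $R(\Delta x,\Delta z,y)$, hence $R(x,\Delta z,y)$, and so $\Delta z=z$. This proves the first claim.

For the second, we may assume $u_1=u_2=u_3$, since otherwise both sides fail. If $y_1=y_2=\top$, the last two conditions in \eqref{eq:rel} are vacuous, and what remains is $x_1\bullet x_2\subseteq x_3$, as required. Otherwise, by symmetry, $y_2\ne\top$ and $x_2=\top$. Now $R(x_1,x_2,x_3)$ says that $x_3=\top$, and $R(x_1,y_3,y_2)$ says that $x_1\subseteq y_2$ and $y_3\subseteq x_1\res y_2$. The inclusion $x_1\subseteq y_2$ forces $y_1=\top$, which makes the last condition vacuous. So \eqref{eq:rel} says exactly that the product is defined and lies below $(u_3,x_3,y_3)$.
\end{proof}

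\section{Dual quadruples and their realization}\label{sec:quadruples}

We now recall the construction of \cite[Definitions 6.1--6.3]{FU}.

\begin{definition}\label{def:dq}
A \emph{dual quadruple} $({\bf S},{\bf X},\Upsilon,\Delta)$ consists of:
\begin{enumerate}
\item a Stone space ${\bf S}$;
\item an object ${\bf X}$ of $\gmtl^\tau$;
\item a family $\Upsilon=\{\upsilon_U\}_{U\in\Ad({\bf S})}$ of $\gmtl^\tau$-endomorphisms of ${\bf X}$ such that $(U,V)\mapsto\upsilon_U^{-1}[V]$ is an external join $\Ad({\bf S})\times\Ad({\bf X})\to\Ad({\bf X})$;
\item a continuous closure operator $\Delta$ on ${\bf X}$ preserving $R$.
\end{enumerate}
A point $u\in S$ \emph{fixes} $x\in X$ if $\upsilon_U(x)=x$ for every clopen $U$ with $u\notin U$.
\end{definition}

\begin{definition}\label{def:construction}
The space $\SX$ has as its carrier the disjoint union $T$ of
\[
D=\{(u,x):u\text{ fixes }x\}\quad\text{and}\quad D^\partial=\{+(u,\Delta x):(u,x)\in D,\ \Delta x\ne\top\},
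\]
where $+$ is a formal mark. The only comparabilities are $(u,x)\sqsubseteq(u,x')$ for $x\le x'$, $\ +(u,y)\sqsubseteq+(u,y')$ for $y\ge y'$, and $(u,x)\sqsubseteq+(u,y)$. The topology is generated by the sets
\[
W_{(U,V)}=\bigl[(U\times V)\cup+\bigl(U\times\Delta[X]\ \cup\ S\times\Delta[V]^{\mathsf c}\bigr)\bigr]\cap T
\]
for $U\in\Ad({\bf S})$ and $V\in\Ad({\bf X})$, and their complements. A commutative partial operation is given by
\[
(u,x)\circ(u,x')=(u,x\bullet x'),\qquad(u,x)\circ+(u,y)=+(u,x\res y)\quad\text{if }x\le y,
\]
all other products being undefined. (Note that $y=\Delta y$ here.) Finally, $R(p_1,p_2,p_3)$ means that $p_1\circ p_2$ is defined and $p_1\circ p_2\sqsubseteq p_3$.
\end{definition}

\begin{remark}\label{rem:correction}
In \cite[Definition 6.3]{FU} the condition on $D^\partial$ is printed as $x\ne\top$. The condition $\Delta x\ne\top$ is the one used in \cite[Definition 4.2]{FU} and in the proofs there, and it is necessary. For the three-element G\"odel chain, $X$ has two points and $\Delta$ is constantly $\top$. The printed condition would then admit a point $+(u,\top)$ lying in exactly the same sets $W_{(U,V)}$ as $(u,\top)$, so the space would not be Hausdorff.
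\end{remark}

Given an algebraic quadruple $Q=({\bf B},{\bf H},\vee_e,\delta)$, let $\Sp(Q)$ consist of $\Sp({\bf B})$, $\Sp({\bf H})$, the maps $\upsilon_{\varphi(b)}=\Sp(\nu_b)$, and $\Delta=\delta^{-1}[-]$. Since $\upsilon_{\varphi(b)}^{-1}[\varphi(r)]=\varphi(\nu_b(r))$, condition (3) of Definition \ref{def:dq} is (V1)--(V3) transported along $\varphi$. Condition (4) is handled by Lemma \ref{lem:nuclei}. Hence \emph{the dual quadruples are, up to isomorphism, exactly the structures $\Sp(Q)$}.

It remains to see that every $Q$ comes from an algebra. This is known from \cite{AFU}, and a reader willing to quote that paper can skip the next proof. We use a Boolean power \cite[Chapter IV]{BS} in place of the explicit operations on classes of pairs given in \cite{AFU}.

\begin{proposition}\label{prop:realize}
Every algebraic quadruple $({\bf B},{\bf H},\vee_e,\delta)$ is isomorphic to $Q({\bf A})$ for some \srdl-algebra ${\bf A}$.
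\end{proposition}

\begin{proof}
\emph{Step 1: the rotation.} The set $\delta[H]$ is a sublattice of ${\bf H}$. It contains $r\to s$ whenever it contains $s$, because $r\cdot\delta(r\to s)\le\delta(r(r\to s))\le s$. Form a lattice $C$ by placing an order-reversed copy $\{\bar s:s\in\delta[H]\}$ below $H$, and put $0=\bar1$. For $r\in H$ and $s,t\in\delta[H]$, extend the operations of ${\bf H}$ by
\[
r\bar s=\bar sr=\overline{r\to s},\quad\bar s\,\bar t=0,\quad r\to\bar s=\overline{\delta(rs)},\quad\bar s\to\bar t=t\to s,\quad\bar s\to r=1.
\]
Multiplication is commutative with unit $1$. It is associative: in any bracketing, the product of $r$, $r'$, and $\bar s$ is $\overline{rr'\to s}$, and a product with two barred factors is $0$. For residuation, each of
\[
r\bar s\le\bar t,\qquad r\le\bar s\to\bar t,\qquad\bar s\le r\to\bar t
\]
is equivalent to $rt\le s$. In the other cases involving a barred element, both sides of $ac\le d\iff c\le a\to d$ are false if only $d$ is barred, and both are true otherwise. The identity $(a\to c)\vee(c\to a)=1$ is inherited from ${\bf H}$ within each half, and is trivial for elements of different halves.

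So ${\bf C}$ is an \mtl-algebra, with $\neg r=\overline{\delta(r)}$ and $\neg\bar s=s$. Both $(2a)^2$ and $2(a^2)$ equal $1$ for $a\in H$, and both equal $0$ for barred $a$. The inequality in \eqref{eq:srdl} holds because its left side is barred when $a\in H$, and its right side is $1$ when $a$ is barred. Thus ${\bf C}$ is an \srdl-algebra in which $\beta^{-1}(1)=H$, $\ \beta[C]=\{0,1\}$, and $\neg\neg r=\delta(r)$.

\emph{Step 2: the Boolean power.} Let ${\bf K}$ be the \srdl-algebra of locally constant functions $\Sp({\bf B})\to C$, with pointwise operations. By Lemma \ref{lem:structure}(1), $\bool({\bf K})$ consists of the characteristic functions $\chi_b$ of the sets $\varphi(b)$, and $\rad({\bf K})$ consists of the $H$-valued functions. Write $\hat r$ for the constant function with value $r$.

Given $f\in\rad({\bf K})$, compactness provides a finite partition $b_1,\dots,b_n$ of $1$ in ${\bf B}$ such that $f$ has a constant value $r_i$ on each $\varphi(b_i)$. Put
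\[
e(f)=\bigwedge_{i}\nu_{\neg b_i}(r_i).
\]
By (V1) and (V2), refining the partition does not change this element, so $e$ is well defined. Note that
\[
e(\hat r)=r\qquad\text{and}\qquad e(\chi_b\vee\hat r)=\nu_b(r).
\]

We claim that $e\colon\rad({\bf K})\to{\bf H}$ is a homomorphism. For a fixed partition we have $\bigwedge_i\nu_{\neg b_i}(r)=r$, $\ \nu_{\neg b_i}\nu_{\neg b_i}=\nu_{\neg b_i}$, and $\nu_{\neg b_i}\nu_{\neg b_j}=\nu_1$ for $i\ne j$. Therefore the homomorphism
\[
{\bf H}\to\prod_i\nu_{\neg b_i}[{\bf H}],\qquad r\mapsto(\nu_{\neg b_i}(r))_i,
\]
is bijective with inverse $(s_i)_i\mapsto\bigwedge_is_i$. It follows that $(r_i)_i\mapsto\bigwedge_i\nu_{\neg b_i}(r_i)$ is a homomorphism ${\bf H}^n\to{\bf H}$. Any two functions admit a common partition, so the claim follows.

\emph{Step 3: the quotient.} The set $F=e^{-1}(1)$ is a deductive filter of $\rad({\bf K})$, and hence of ${\bf K}$. Let $q\colon{\bf K}\to{\bf A}={\bf K}/F$ be the quotient map. Skeleton and radical are the images of the terms $\beta$ and $\rho$, so $q$ maps $\bool({\bf K})$ onto $\bool({\bf A})$ and $\rad({\bf K})$ onto $\rad({\bf A})$.

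Since $\chi_b\in F$ only for $b=1$, the map $b\mapsto q(\chi_b)$ is an isomorphism ${\bf B}\to\bool({\bf A})$. On $\rad({\bf K})$ the maps $q$ and $e$ have the same kernel, namely the congruence determined by $F$. So $r\mapsto q(\hat r)$ is an isomorphism ${\bf H}\to\rad({\bf A})$, and
\[
q(\chi_b)\vee q(\hat r)=q\bigl(\widehat{\nu_b(r)}\bigr),\qquad\neg\neg q(\hat r)=q\bigl(\widehat{\delta(r)}\bigr).
\]
Thus the two maps form an isomorphism of quadruples.
\end{proof}

\begin{theorem}[{\cite[Theorems 6.4 and 6.6]{FU}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item If ${\bf A}$ is an \srdl-algebra, then $({\bf S},{\bf X},\Upsilon,\Delta)=\Sp(Q({\bf A}))$ is a dual quadruple, and $\Sp({\bf A})\cong\SX$.
\item For every dual quadruple $({\bf S},{\bf X},\Upsilon,\Delta)$, the space $\SX$ is isomorphic to the extended Priestley dual of an \srdl-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
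(1) By Lemma \ref{lem:structure}(4), $\Sp(Q({\bf A}))$ is a dual quadruple, and its notion of fixing is that of Section \ref{sec:triples}. Since $x\subseteq\Delta x$, Lemma \ref{lem:fix} gives
\[
D^\partial=\{+(u,y):u\text{ fixes }y,\ y=\Delta y\ne\top\}.
\]
So the identifications $(u,x)=(u,x,\top)$ and $+(u,y)=(u,\top,y)$ turn $T$ into $T_{\bf A}$, with the same order and the same operation $\circ$. By Theorem \ref{thm:order} and Corollary \ref{cor:circ}, $\alpha$ is a bijection preserving and reflecting the order and $R$.

Let $U=\varphi(b)$ and $V=\varphi(r)$. As $V$ is an up-set, $\Delta[V]=V\cap\Delta[X]$. Hence $(u,x)\in W_{(U,V)}$ iff $b\in u$ and $r\in x$, while $+(u,y)\in W_{(U,V)}$ iff $b\in u$ or $r\notin y$. These are the cases $y=\top$ and $x=\top$ of \eqref{eq:member}. Thus $\alpha$ carries $\varphi(\langle b,r\rangle)$ onto $W_{(U,V)}$. Every element of $A$ has the form $\langle b,r\rangle$, so $\alpha$ matches the two subbases and is a homeomorphism.

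(2) The dual quadruple is isomorphic to $\Sp(Q)$ for an algebraic quadruple $Q$, and $Q\cong Q({\bf A})$ for some \srdl-algebra ${\bf A}$ by Proposition \ref{prop:realize}. Now apply (1).
\end{proof}

\section{Conclusion}

The coordinates exhibit the dual of an \srdl-algebra as a subset of $S\times X\times X$. Its lower and upper halves, which the rotation construction treats separately, are the parts where the third or the second coordinate equals $\top$, and \eqref{eq:member} and \eqref{eq:rel} hold uniformly on both. The argument also recovers the object part of the equivalence in \cite{AFU}: every algebraic quadruple arises from an \srdl-algebra by Proposition \ref{prop:realize}, and that algebra is unique up to isomorphism because its quadruple determines its dual. In particular, the algebra in Theorem \ref{thm:main}(2) is, up to isomorphism, the algebra ${\bf B}\otimes_e^\delta{\bf H}$ of \cite{AFU}.

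\end{document}
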